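\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\parc}{\textnormal{par-}c}
\newcommand{\parch}{\textnormal{par-ch}}
\newcommand{\pardeg}{\textnormal{par-deg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\can}{\nabla^{\mathrm{can}}}

\begin{document}
\title[Vanishing for parabolic Higgs bundles]{A short proof of the vanishing theorem for parabolic Higgs bundles}
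\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the Kodaira vanishing theorem of Arapura, Hao and Li for semistable parabolic Higgs bundles. It uses a single inverse Cartier transform, in large characteristic, followed by Serre vanishing. Their extension of the theorem to vector bundles needs a correction along the boundary, and we prove it in corrected form.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a smooth projective variety $X$ of dimension $d\ge1$ over $\C$, together with a simple normal crossing divisor $D$. A parabolic Higgs bundle $(E^*,\theta)$ on $(X,D)$ gives rise to a complex
$$\DR(E,\theta)=E\xrightarrow{\theta}\Omega_X^1(\log D)\otimes E\xrightarrow{\theta}\Omega_X^2(\log D)\otimes E\to\cdots.$$
The main result of Arapura, Hao and Li \cite[corollary 7.3]{ahl} says that if $(E^*,\theta)$ is slope semistable and its parabolic Chern classes are zero, then
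$$\HH^i(X,\DR(E,\theta)\otimes L)=0$$
for every ample line bundle $L$ and every $i>d$. The weights may be irrational, and $\theta$ need not be nilpotent. The purpose of this paper is to give a simpler proof.

What we prove (theorem \ref{thm:main}) is the following. Let $M$ be a vector bundle, and $\Delta$ a $\Q$-divisor supported on $D$ such that $M(-\Delta)$ is ample. Then
$$\HH^i(X,\DR(E^\Delta,\theta)\otimes M)=0$$
for $i\ge d+\rank M$, where $E^\Delta$ is the step of the parabolic filtration indexed by $\Delta$. The case $\Delta=0$, $M=L$ is the result above. The extension to vector bundles in \cite[theorem 7.2]{ahl} is stated for nef $M$, with $E(-D)$ in place of $E^\Delta$. In that form it is false (example \ref{ex:counter}). It becomes true when $E(-D)$ is replaced by its parabolic counterpart $E^{>0}$, and this is corollary \ref{cor:nef}.

The proof in \cite{ahl} uses Yokogawa's moduli spaces, the properness of the Hitchin map, and Mochizuki's Kobayashi--Hitchin correspondence, in order to reduce to a theorem of Arapura \cite{arapura} on nilpotent Higgs bundles. That theorem is proved in a fixed characteristic $p$ by running the Higgs--de Rham flow of \cite{lsz2,langerB}, which alternates the inverse Cartier transform with passage to a semistable associated graded. A remark of Langer, recorded in \cite[\S2]{arapura}, shortens the argument by using boundedness of the flow in place of its periodicity. This is the closest precedent for what we do. There are also analytic proofs under nilpotence assumptions, by Deng and Hao \cite{dh} and by Zhao \cite{zhao}, based on harmonic metrics, norm estimates and $L^2$ resolutions. For line bundles, the formulation with $E^\Delta$ appears in \cite{zhao}.

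Our main observation is that no flow is needed if $p$ is allowed to vary. Suppose that $\theta$ is nilpotent and the filtration is trivial. Modulo $p$, the inverse Cartier transform of $E$ is a flat bundle $V$, and $\DR(E,\theta)\otimes L$ has the same cohomology as the de Rham complex of $V\otimes L^p$. The connection bounds the instability of $V$ independently of $p$. So the bundles $V$, for all $p$ together, form a bounded family, and Serre vanishing applies once $p$ is large. The same boundedness yields Bogomolov's inequality and a local freeness statement, which are just what the two remaining reductions require. We pass to nilpotent $\theta$ by choosing a filtration of maximal total degree. We pass to rational weights by noting that the given weights are a critical point of a quadratic polynomial with rational coefficients. Rational weights are removed by a branched cover, as in \cite{ahl}.

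The one deep result that we quote is Langer's boundedness theorem \cite{langer}. It concerns ordinary sheaves, and it already underlies the proof in \cite{arapura}. The facts that we need about the inverse Cartier transform are proved below.

\section{Parabolic bundles}

Write $D=\sum D_i$ and $\Omega^j=\Omega^j_X(\log D)$. Degrees are taken with respect to an ample divisor $H$. When $d=1$, intersection numbers involving $H^{d-2}$ are to be read as zero. A \emph{Higgs sheaf} is a coherent sheaf $G$ with a linear map $\theta:G\to\Omega^1\otimes G$ whose components $\theta_i$, in a local basis of $\Omega^1$, commute. It is \emph{nilpotent} if the $\theta_i$ are. A torsion free Higgs sheaf of degree zero is \emph{semistable} if it has no $\theta$-invariant subsheaf of positive degree.

As in \cite{ahl}, parabolic bundles are locally abelian in the sense of \cite{is}.

\begin{df}
A \emph{parabolic bundle} $E^*$ is a vector bundle $E$ with a filtration $E^t\subset E(*D)$, $t\in\R$, which Zariski locally has the form
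$$E^t=\bigoplus_j\OO_X(\lfloor B_j-tD\rfloor)e_j.$$
Here $(e_j)$ is a frame of $E$, called \emph{adapted}, and the $B_j$ are $\R$-divisors supported on $D$ with coefficients in $[0,1)$. A \emph{parabolic Higgs bundle} is a parabolic bundle with a Higgs field preserving every $E^t$.
\end{df}

For an $\R$-divisor $\Delta=\sum\delta_iD_i$, set
$$E^\Delta=\bigoplus_j\OO_X(\lfloor B_j-\Delta\rfloor)e_j.$$
This consists of the sections of $E(*D)$ lying in $E^{\delta_i}$ at the generic point of each $D_i$. So it is globally defined and preserved by $\theta$. We write $E^{>0}$ for $E^t$ with $0<t\ll1$.

The coefficient of $D_i$ in $B_j$ is the \emph{weight} of $e_j$ along $D_i$. List the distinct weights along $D_i$ as
\begin{equation}\label{eq:weights}
0\le\alpha_{i1}<\alpha_{i2}<\cdots<\alpha_{il_i}<1,
\end{equation}
and regard $\alpha=(\alpha_{ik})$ as a point of $\R^{\sum l_i}$. If $\beta$ is another point satisfying \eqref{eq:weights}, then substituting $\beta$ for $\alpha$ gives a parabolic Higgs bundle $(E^*_\beta,\theta)$.

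Let $W\subseteq E$ be saturated. At the generic point of $D_i$, a frame is adapted as soon as it splits the flag that the $E^t$, $0\le t\le1$, cut out in the fibre of $E$. A flag and a subspace can be split simultaneously. So at this point there is an adapted frame, part of which is a frame of $W$. Let $r_{ik}(W)$ be the number of elements of this part with weight $\alpha_{ik}$. The parabolic degree of $W$, with the induced filtration, is
\begin{equation}\label{eq:pardeg}
\pardeg(W)=\deg W+\sum_{i,k}\alpha_{ik}\,r_{ik}(W)\deg D_i.
\end{equation}
When $\pardeg(E)=0$, semistability of $(E^*,\theta)$ means that $\pardeg(W)\le0$ for all saturated invariant $W$.

We use the standard parabolic Chern classes in real cohomology \cite{is,mochizuki,taher}. The classes $\parc_1$ and $\parch_2=\frac12\parc_1^2-\parc_2$ are given by
\begin{align*}
\parc_1(E^*)&=c_1(E)+\sum_{i,k}\alpha_{ik}\,r_{ik}(E)[D_i],\\
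\parch_2(E^*)&=\ch_2(E)+\sum_{i,k}\Big(\alpha_{ik}\gamma_{ik}+\tfrac12\alpha_{ik}^2\,r_{ik}(E)[D_i]^2\Big)
+\sum_{i<j}\sum_{Z,k,l}\alpha_{ik}\alpha_{jl}\,r_{Z,k,l}[Z].
\end{align*}
Here $\gamma_{ik}$ is the image in $X$ of $c_1$ of the graded piece of $E|_{D_i}$ of weight $\alpha_{ik}$. The index $Z$ runs over the components of $D_i\cap D_j$, and $r_{Z,k,l}$ counts the elements with weights $\alpha_{ik},\alpha_{jl}$ in an adapted frame along $Z$. In particular, these two classes are polynomials in $\alpha$, of degree at most $1$ and $2$, whose coefficients are rational classes.

\begin{lemma}\label{lemma:weights}
Let $(E^*,\theta)$ be semistable with $\parc_1(E^*)=0$, and let $\Delta$ be a $\Q$-divisor supported on $D$. Let $A$ be the smallest affine subspace defined over $\Q$ which contains $\alpha$. For all $\beta\in A$ near $\alpha$, the parabolic Higgs bundle $(E_\beta^*,\theta)$ is defined and semistable, $\parc_1(E^*_\beta)=0$, and $E_\beta^\Delta=E^\Delta$.
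\end{lemma}

\begin{proof}
An affine function with rational coefficients which vanishes at $\alpha$ vanishes on $A$. Therefore a finite system of rational affine equations and inequalities, strict or not, which holds at $\alpha$ also holds on a neighbourhood of $\alpha$ in $A$. The conditions \eqref{eq:weights}, $\parc_1(E_\beta^*)=0$ and $\lfloor\beta_{ik}-\delta_i\rfloor=\lfloor\alpha_{ik}-\delta_i\rfloor$ are of this kind. So is semistability. Indeed, only finitely many arrays $(r_{ik}(W))$ occur in \eqref{eq:pardeg}, and for each it suffices to test one saturated invariant $W$ of largest degree.
\end{proof}

\section{Biswas' construction}

We recall the part of Biswas' correspondence \cite{biswas} that we need. Suppose that the weights of $E^*$ and the coefficients of $\Delta$ lie in $\frac1N\Z$. Kawamata's covering construction \cite[theorem 1-1-1]{kmm} gives a finite Galois cover $\pi:Y\to X$, with group $\Gamma$, such that $Y$ is smooth, $\tilde D=(\pi^*D)_{red}$ has simple normal crossings, and each $\pi^*D_i$ is divisible by $N$. Define a vector bundle $\E\subset\pi^*E(*\tilde D)$ in adapted frames by
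$$\E=\bigoplus_j\OO_Y(\pi^*B_j)\,\pi^*e_j.$$
In codimension one this agrees with $\sum_{t\in\frac1N\Z}(\pi^*E^t)(t\pi^*D)$. Hence it is globally defined, $\Gamma$-invariant, and preserved by $\vartheta=\pi^*\theta$. So $(\E,\vartheta)$ is a Higgs bundle on $(Y,\tilde D)$. We polarize $Y$ by $\pi^*H$. One has
\begin{equation}\label{eq:chern}
c_1(\E)=\pi^*\parc_1(E^*),\qquad \ch_2(\E)=\pi^*\parch_2(E^*).
\end{equation}
This amounts to the definition of the parabolic classes in \cite{is}, since $\E$ is the pullback of the orbifold bundle used there. The explicit formulas above are derived from that definition in \cite{taher}.

\begin{lemma}\label{lemma:cover}
Suppose that $(E^*,\theta)$ is semistable with $\parc_1(E^*)=0$. Then $(\E,\vartheta)$ is semistable. For any vector bundle $M$, the group $\HH^i(X,\DR(E^\Delta,\theta)\otimes M)$ is a summand of $\HH^i(Y,\DR(\E,\vartheta)\otimes\pi^*M(-\pi^*\Delta))$.
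\end{lemma}

\begin{proof}
The maximal destabilizing Higgs subsheaf $\mathcal W\subseteq\E$ is unique, hence $\Gamma$-invariant. By Galois descent at the generic point, it is the saturation of $\pi^*W$ for a saturated invariant $W\subseteq E$. The frames used to define $r_{ik}(W)$ show that
$$c_1(\mathcal W)=\pi^*\Big(c_1(W)+\sum\alpha_{ik}\,r_{ik}(W)[D_i]\Big).$$
Thus $\deg\mathcal W=\deg\pi\cdot\pardeg(W)\le0$.

For the second statement, it is enough to see that
$$\pi_*\big(\Omega^j_Y(\log\tilde D)\otimes\E(-\pi^*\Delta)\big)^\Gamma=\Omega^j\otimes E^\Delta$$
as sheaves of rational $E$-valued forms. Both sides are locally free, so we may check this in codimension one. Away from $D$, it says that a rational form is regular if and only if its pullback is. Over the generic point of $D_i$ we have $\Omega_Y^j(\log\tilde D)=\pi^*\Omega^j$. There it follows from $\pi_*\OO_Y(\pi^*B)^\Gamma=\OO_X(\lfloor B\rfloor)$, applied to each summand of $\E(-\pi^*\Delta)$.
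\end{proof}

\section{Review of the inverse Cartier transform}

The inverse Cartier transform is due to Ogus and Vologodsky \cite{ov}, and to Schepler \cite{schepler} in the logarithmic case. We use the construction by gluing of Lan, Sheng and Zuo \cite{lsz1}. In this section only, $(X,D)$ is defined over $k=\overline{\mathbb F}_p$ and lifts to $W_2(k)$. Let $F$ be the absolute Frobenius of $X$, which is finite and flat. Fix $r$ with $r+d<p$. We consider Higgs sheaves on which every product of $r$ of the $\theta_i$ is zero. These include the nilpotent torsion free ones of rank $r$, and their subquotients.

Cover $X$ by finitely many affine open sets $U_a$ whose liftings have \'etale coordinates $x_1,\ldots,x_d$, some of which define the components of the lifted divisor, the others being units. Lift $F$ over $U_a$ by $x_i\mapsto x_i^p$. The differential of the lifting, divided by $p$, is the $p$-linear map
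$$\zeta_a:\Omega^1\to\Omega^1,\qquad \sum f_i\frac{dx_i}{x_i}\mapsto\sum f_i^p\frac{dx_i}{x_i},$$
whose values are closed forms. We need two classical facts \cite[\S2, \S4.2]{di}, \cite[\S\S9--10]{ev}.
\begin{itemize}
\item (Cartier isomorphism.) The exterior powers of $\zeta_a$ give a quasi-isomorphism $\bigoplus_j\Omega^j[-j]\to F_*\Omega^\bullet$ on $U_a$.
\item The differences of the liftings give $p$-linear maps $h_{ab}:\Omega^1\to\OO_X$ on $U_a\cap U_b$, with $\zeta_a-\zeta_b=dh_{ab}$ and $h_{ab}+h_{bc}=h_{ac}$.
\end{itemize}

Let $(G,\theta)$ be a Higgs sheaf as above, with $\theta=\sum\omega_i\otimes\theta_i$ locally. For a $p$-linear map $h$ defined on $\Omega^1$, put $h(\theta)=\sum h(\omega_i)\otimes F^*\theta_i$. This is independent of the basis. Let $\can$ be the connection on $F^*G$ for which the sections $1\otimes g$ are horizontal. The $F^*\theta_i$ commute with each other and with $\can$. So when $h$ takes values in functions,
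\begin{equation}\label{eq:exp}
\can\circ\exp h(\theta)=\exp h(\theta)\circ\big(\can+(dh)(\theta)\big).
\end{equation}
The exponential series stops before degree $r$. Glue the sheaves $F^*G|_{U_a}$ to a sheaf $V$, with isomorphisms $\iota_a:F^*G|_{U_a}\to V|_{U_a}$, and define a logarithmic connection on it, by the rules
$$\iota_a=\iota_b\circ\exp h_{ab}(\theta),\qquad \nabla\circ\iota_a=\iota_a\circ\big(\can+\zeta_a(\theta)\big).$$
The connection is well defined by \eqref{eq:exp}. It is integrable because the $\zeta_a(\omega_i)$ are closed and the $\theta_i$ commute. We write $(V,\nabla)=C^{-1}(G,\theta)$.

The functor $C^{-1}$ is exact, and $C^{-1}(G,0)=(F^*G,\can)$. Since $G$ has a finite filtration with $\theta=0$ on the quotients, $V$ and $F^*G$ have the same class in the Grothendieck group. Therefore
\begin{equation}\label{eq:chV}
\ch_j(V)=p^j\ch_j(G).
\end{equation}

The next result is \cite[corollary 2.27]{ov} and \cite[corollary 5.7]{schepler}. An explicit quasi-isomorphism was given by Sheng and Zhang \cite{sz}. We obtain one by integrating over simplices, as in \cite{dupont}.

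\begin{prop}\label{prop:cartier}
$\DR(G,\theta)\cong F_*\DR(V,\nabla)$ in the derived category of $\OO_X$-modules.
\end{prop}

\begin{proof}
For $I=(a_0<\cdots<a_n)$, let $U_I=\bigcap U_{a_j}$, and let $T$ be the affine space $t_0+\cdots+t_n=1$. Pull $(V,\nabla)$ back to $U_I\times T$. Choose $b\in I$ and put
$$h=\sum_jt_jh_{a_jb},\qquad \iota=\iota_b\circ\exp h(\theta),\qquad \zeta=\zeta_b+dh,$$
where the differential is taken on $U_I\times T$. The cocycle relations show that $\iota$ and $\zeta$ are independent of $b$. The values of $\zeta$ are closed, and \eqref{eq:exp} gives $\nabla\circ\iota=\iota\circ(\can+\zeta(\theta))$. Hence the $p$-linear map
$$\Phi_I(\omega\otimes g)=(\wedge^j\zeta)(\omega)\otimes\iota(1\otimes g),\qquad \omega\in\Omega^j,\ g\in G,$$
from $\DR(G,\theta)$ to $V$-valued forms on $U_I\times T$, satisfies $\Phi_I\theta=\nabla\Phi_I$. Its restriction to the face $t_j=0$ is $\Phi_{I-a_j}$.

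Now integrate over the simplex. That is, for $\eta$ a $V$-valued form on $U_I$, send
$$t_1^{\nu_1}\cdots t_n^{\nu_n}\,dt_1\wedge\cdots\wedge dt_n\wedge\eta\ \longmapsto\ \frac{\nu_1!\cdots\nu_n!}{(\nu_1+\cdots+\nu_n+n)!}\,\eta,$$
and send terms with fewer $dt_j$ to zero. If the $t_j$ and $dt_j$ are given degree one, the values of $\Phi_I$ have degree at most $r-1+d<p$. In such degrees the denominators are prime to $p$, so Stokes' formula remains valid modulo $p$. For $\phi_I=\int\Phi_I$ it reads
$$\phi_I\theta=\sum_j(-1)^j\phi_{I-a_j}+(-1)^n\nabla\phi_I,$$
the sum being absent when $n=0$. Thus $\phi=(\phi_I)$ is an $\OO_X$-linear map of complexes from $\DR(G,\theta)$ to the \v Cech resolution of $F_*\DR(V,\nabla)$.

Over $U_a$, the projection of this resolution to its component $I=(a)$ is a left inverse of the augmentation, and so a quasi-isomorphism. It remains to see that $\Phi_{(a)}$ is a quasi-isomorphism. It is functorial in $G$, and its source and target are exact in $G$, so we may assume that $\theta=0$. Then it is the tensor product of $G$ with $\bigoplus\Omega^j[-j]\to F_*\Omega^\bullet$. The latter is a quasi-isomorphism of bounded complexes of vector bundles, and stays one after tensoring.
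\end{proof}

The following bound does not involve $p$. It combines the known semistability of $(V,\nabla)$ \cite[corollary 5.10]{langerD} with the usual slope estimate for semistable connections, as in \cite[\S3]{simpsonM}.

\begin{lemma}\label{lemma:slope}
Suppose that $\Omega^1$ embeds in a sum of copies of $\OO_X(cH)$, with $c\ge0$. If $(G,\theta)$ is torsion free and semistable of rank $r$ and degree $0$, then every nonzero subsheaf of $V$ has slope at most $(r-1)cH^d$.
\end{lemma}

\begin{proof}
We first show that a saturated $\nabla$-invariant subsheaf $W\subseteq V$ has degree at most $0$. Work at the generic point, with the basis $dx_i/x_i$ of some $U_a$, and identify $V$ with $F^*G$ by $\iota_a$. Let $\nabla_i$ and $\partial_i$ be the actions of $x_i\partial/\partial x_i$ through $\nabla$ and $\can$. Then $\nabla_i=\partial_i+F^*\theta_i$. The two terms commute, $\partial_i^p=\partial_i$ and $\theta_i^p=0$. So $\nabla_i^p=\partial_i$, and $W$ is invariant under both $\partial_i$ and $F^*\theta_i$. By Cartier descent \cite[theorem 5.1]{katz}, a subspace invariant under $\can$ is a Frobenius pullback. Hence $W$ agrees generically with $C^{-1}(G')$ for a saturated Higgs subsheaf $G'\subseteq G$. As $F$ is flat, $C^{-1}(G')$ is saturated in $V$, so it equals $W$. Thus $\deg W=p\deg G'\le0$.

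Let $V_1\subset V_2\subset\cdots\subset V$ be the Harder--Narasimhan filtration of the sheaf $V$, with slopes $\mu_1>\mu_2>\cdots$. Let $V_l$ be its first $\nabla$-invariant term. Then $\mu_l\le\mu(V_l)\le0$. For $j<l$, the connection induces a nonzero linear map $V_j\to\Omega^1\otimes V/V_j$, and hence a nonzero map $V_j\to(V/V_j)(cH)$. This forces $\mu_j\le\mu_{j+1}+cH^d$. Therefore $\mu_1\le(r-1)cH^d$.
\end{proof}

\section{Vanishing theorem: nilpotent case}

Let $S$ be an affine scheme of finite type over $\Z$. Let $\mathcal X\to S$ be smooth and projective, with connected geometric fibres $X_s$ of dimension $d$, and let $H$ be relatively very ample. A set of sheaves on the $X_s$ is \emph{bounded} if its members occur among the geometric fibres of one coherent sheaf on $\mathcal X\times_SS'$, with $S'$ affine of finite type over $S$. A bounded set has finitely many Hilbert polynomials, and Serre vanishing holds uniformly on it.

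\begin{thm}[Langer {\cite[theorem 4.4]{langer}}]\label{thm:langer}
Consider a set of reflexive sheaves $V$ on the fibres $X_s$, and write
$$\chi(V(nH))=a_0n^d+a_1n^{d-1}+a_2n^{d-2}+\cdots.$$
Suppose that $a_0$ and $a_1$ are fixed, that $a_2$ is bounded below (if $d\ge2$), and that the slopes of the subsheaves of the $V$ are bounded above. Then the set is bounded.
\end{thm}

The next lemma is a uniform version of Arapura's bound on Frobenius amplitude \cite[theorem 6.1]{arapuraF}. For a line bundle it is just Serre vanishing.

\begin{lemma}\label{lemma:serre}
Let $M$ be a relatively ample vector bundle of rank $m$ on $\mathcal X$, and let $W$ range over a bounded set of vector bundles on the fibres. If the characteristic $p$ of $X_s$ is large enough, then $H^q(X_s,W\otimes F^*M_s)=0$ for $q\ge m$.
\end{lemma}

\begin{proof}
Let $K$ be the degree $p$ part of the de Rham complex of the symmetric algebra of $M_s$ over $\OO_{X_s}$. Its terms are $K^j=S^{p-j}M_s\otimes\wedge^jM_s$ for $0\le j\le m$. By the Cartier isomorphism for a polynomial ring, its only cohomology sheaves are $\mathcal H^0\cong\mathcal H^1\cong F^*M_s$, spanned by the $y^p$ and the $y^{p-1}dy$ with $y\in M_s$. So there are exact sequences
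$$\HH^{q+1}(W\otimes K)\to H^q(W\otimes F^*M_s)\to H^{q+2}(W\otimes F^*M_s).$$
For large $p$, uniform Serre vanishing on $\PP(M)$ shows that the $W\otimes K^j$ have no higher cohomology. The group on the left is then zero for $q\ge m$, and the lemma follows by descending induction on $q$.
\end{proof}

We return to $(X,D)$ over $\C$. Parts (1) and (2) of the next theorem are known. They go back to Simpson \cite{simpsonH} and Mochizuki \cite{mochizuki}, and Langer \cite{langerB,langerN} gave algebraic proofs using the Higgs--de Rham flow. The use of Frobenius in large characteristic to prove such an inequality goes back to Gieseker \cite{gieseker}.

\begin{thm}\label{thm:nilp}
Let $(G,\theta)$ be a reflexive, nilpotent, semistable Higgs sheaf on $(X,D)$, with $c_1(G)=0$ in $H^2(X,\Q)$ and $\ch_2(G)\cdot H^{d-2}\ge0$. Then:
\begin{enumerate}
\item $\ch_2(G)\cdot H^{d-2}=0$.
\item $G$ is locally free.
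\item $\HH^i(X,\DR(G,\theta)\otimes M)=0$ for every ample vector bundle $M$ and every $i\ge d+\rank M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r=\rank G$. We may assume that $H$ is very ample. Spread everything out over $S=\Spec R$, where $R\subset\C$ is finitely generated. After shrinking $S$, we may assume the following.
\begin{itemize}
\item $S$ is smooth over $\Z$, and $(r+d)!$ is invertible on it.
\item $\mathcal X\to S$ and $H$ are as above, $D$ has relative simple normal crossings, $M$ is relatively ample, and $\Omega^1$ is a subbundle of a sum of copies of $\OO(cH)$.
\item $G$ is flat over $S$, and each $(G_s,\theta_s)$ is reflexive, nilpotent and semistable.
\end{itemize}
For reflexivity, write $G$ as the kernel of a map of vector bundles and make the cokernel flat. Semistability is open by the usual Quot scheme argument \cite[proposition 2.3.1]{hl}, since invariance under $\theta$ is a closed condition.

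Let $s$ range over the $\overline{\mathbb F}_p$-points of $S$, for all $p$. Such points exist for every large $p$. Since $S$ is smooth, $(X_s,D_s)$ lifts to $W_2(\overline{\mathbb F}_p)$, so we can form $(V_s,\nabla)=C^{-1}(G_s,\theta_s)$. The sheaf $V_s$ is locally isomorphic to $F^*G_s$, hence reflexive. By \eqref{eq:chV} and Riemann--Roch,
\begin{equation}\label{eq:hilb}
\chi(V_s(nH))=r\chi(\OO_X(nH))+p^2\,\big(\ch_2(G)\cdot H^{d-2}\big)\frac{n^{d-2}}{(d-2)!}+\text{lower terms},
\end{equation}
where only the first term is present if $d=1$. By lemma \ref{lemma:slope} and theorem \ref{thm:langer}, \emph{the sheaves $V_s$ form a bounded set}. All three statements follow from this.

(1) Only finitely many polynomials \eqref{eq:hilb} occur, while $p$ is unbounded.

(2) The $r$th Fitting ideal of a sheaf of rank $r$ on $X_s$ is nonzero, and it cuts out the locus where the sheaf is not locally free. By boundedness, the $V_s$ have presentations
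$$\OO(-n_2H)^{N_2}\to\OO(-n_1H)^{N_1}\to V_s\to0$$
with $n_i,N_i$ independent of $s$. Taking minors, we find a nonzero section of $\OO(eH)$ in the Fitting ideal of $V_s$, with $e$ independent of $s$. It vanishes to order at most $eH^d$ at any point. Suppose that $G_s$ is not free at a closed point $x$. Then its Fitting ideal lies in $\mathfrak m_x$, so that of $V_s$, which is its Frobenius pullback, lies in $\mathfrak m_x^p$. This is impossible for $p>eH^d$. Thus $G_s$ and $V_s$ are locally free for large $p$. By flatness, $G$ is locally free near such a fibre, and by properness it is so on the generic fibre.

(3) By proposition \ref{prop:cartier},
$$\HH^i(X_s,\DR(G_s,\theta_s)\otimes M_s)\cong\HH^i(X_s,F_*\DR(V_s,\nabla)\otimes M_s).$$
The complex on the right has terms $F_*(\Omega^j\otimes V_s\otimes F^*M_s)$ for $0\le j\le d$. For large $p$, these have no cohomology in degrees $\ge\rank M$, by lemma \ref{lemma:serre}. So the group vanishes for $i\ge d+\rank M$. Semicontinuity gives the same vanishing over $\C$.
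\end{proof}

\section{Vanishing theorem: general case}

We first remove the nilpotence assumption. Call a finite filtration $E=N^0\supseteq N^1\supseteq\cdots\supseteq0$ of a Higgs bundle \emph{transverse} if its terms are saturated and $\theta(N^j)\subseteq\Omega^1\otimes N^{j-1}$ for $j\ge1$. Then $\Gr_NE=\bigoplus N^j/N^{j+1}$ is torsion free. It carries a Higgs field $\Gr\theta$ of degree $-1$, which is therefore nilpotent. The next lemma, and the modification used to prove it, are due to Simpson \cite{simpsonI} for connections on curves; see \cite{langerD,lsz2} for higher dimensions. Choosing an extremal filtration avoids having to show that repeated modification terminates.

\begin{lemma}\label{lemma:filt}
A semistable Higgs bundle $(E,\theta)$ of degree $0$ has a transverse filtration such that $(\Gr_NE,\Gr\theta)$ is semistable.
\end{lemma}

\begin{proof}
Consider the integer $w(N)=\sum_{j\ge1}\deg N^j$. If $N^j=N^{j-1}$, then $N^j$ is invariant and $\deg N^j\le0$. There are at most $\rank E$ other indices, and the degrees of subsheaves of $E$ are bounded above. So $w$ is bounded above, and we choose a transverse filtration $N$ maximizing it.

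Suppose that $\Gr_NE$ is not semistable, and let $W$ be its maximal destabilizing Higgs subsheaf. The action of $\C^*$ defined by the grading only rescales $\Gr\theta$, so it preserves $W$. Hence $W=\bigoplus W^j$ is graded. Put $\tilde N^0=E$, and let $\tilde N^{j+1}$ be the preimage of $W^j$ in $N^j$. Since $W$ is saturated and invariant, $\tilde N$ is a transverse filtration. But $w(\tilde N)=w(N)+\deg W>w(N)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $(E,\theta)$ be a semistable Higgs bundle on $(X,D)$ with $c_1(E)=0$ in $H^2(X,\Q)$. Then $\ch_2(E)\cdot H^{d-2}\le0$. If equality holds, then
$$\HH^i(X,\DR(E,\theta)\otimes M)=0$$
for every ample vector bundle $M$ and every $i\ge d+\rank M$.
\end{prop}

\begin{proof}
Assume that $\ch_2(E)\cdot H^{d-2}\ge0$. We have to prove equality and the vanishing. Let $G=\Gr_NE$ be as in lemma \ref{lemma:filt}. Its reflexive hull $G^{\vee\vee}$ is nilpotent and semistable, with $c_1=0$. The class $\ch_2(G^{\vee\vee})$ is the sum of $\ch_2(E)$ and the effective codimension two cycle of $G^{\vee\vee}/G$. So theorem \ref{thm:nilp} applies to $G^{\vee\vee}$. It shows that $\ch_2(E)\cdot H^{d-2}=0$, that the support $Z$ of $G^{\vee\vee}/G$ has codimension at least three, and that $G^{\vee\vee}$ is locally free.

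We claim that $G=G^{\vee\vee}$. For any vector bundle $P$ on an affine open set $U\subset X$, we have $H^1(U-Z,P)=H^2_Z(U,P)=0$. Taking $P=\mathcal End(G^{\vee\vee})$, we see that there are no nontrivial extensions between the graded pieces of $G$ on $U-Z$. So $N$ splits there. By Hartogs' theorem, the projectors extend to a decomposition $E|_U=\bigoplus E_l$. The subsheaves $N^j|_U$ and $\bigoplus_{l\ge j}E_l$ are saturated and agree generically, so they are equal. Thus $G|_U\cong E|_U$, which proves the claim.

The complex $\DR(E,\theta)$ has a finite filtration by the subcomplexes with terms $\Omega^j\otimes N^{l-j}$, where $N^j=E$ for $j<0$. The associated graded is $\DR(G,\Gr\theta)$. So the vanishing follows from theorem \ref{thm:nilp}(3).
\end{proof}

We can now prove the main theorem. As usual, $M(-\Delta)$ is called ample if the class of $\OO(1)$ minus the pullback of $\Delta$ is ample on $\PP(M)$.

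\begin{thm}\label{thm:main}
Let $(E^*,\theta)$ be a semistable parabolic Higgs bundle on $(X,D)$, with $\parc_1(E^*)=0$ and $\parc_2(E^*)\cdot H^{d-2}=0$. Let $M$ be a vector bundle and $\Delta$ a $\Q$-divisor supported on $D$, such that $M(-\Delta)$ is ample. Then
$$\HH^i(X,\DR(E^\Delta,\theta)\otimes M)=0$$
for $i\ge d+\rank M$.
\end{thm}

\begin{proof}
Let $A^\circ\subseteq A$ be an open neighbourhood of $\alpha$ on which lemma \ref{lemma:weights} holds. The function
$$Q(\beta)=\parch_2(E_\beta^*)\cdot H^{d-2}$$
is a polynomial of degree at most two with rational coefficients, and $Q(\alpha)=0$. For a rational point $\beta\in A^\circ$, let $(\E,\vartheta)$ be the Higgs bundle on a cover $\pi:Y\to X$ attached to $E^*_\beta$. By lemma \ref{lemma:cover} and \eqref{eq:chern}, it is semistable, $c_1(\E)=0$, and
$$\ch_2(\E)\cdot(\pi^*H)^{d-2}=\deg\pi\cdot Q(\beta).$$
So $Q(\beta)\le0$ by proposition \ref{prop:trivial}. Rational points are dense in $A$, so $Q|_A$ has a local maximum at $\alpha$. The derivative of $Q$ in any rational direction along $A$ is therefore an affine function with rational coefficients which vanishes at $\alpha$. It must vanish on all of $A$. Hence $Q$ is identically zero on $A$.

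Now fix a rational point $\beta\in A^\circ$. Equality holds in proposition \ref{prop:trivial} for the corresponding $\E$, and $\pi^*M(-\pi^*\Delta)$ is an ample vector bundle because $\pi$ is finite. Thus
$$\HH^i(Y,\DR(\E,\vartheta)\otimes\pi^*M(-\pi^*\Delta))=0$$
for $i\ge d+\rank M$. Since $E_\beta^\Delta=E^\Delta$, lemma \ref{lemma:cover} finishes the proof.
\end{proof}

In the corollaries, $(E^*,\theta)$ is as in the theorem. This includes every semistable parabolic Higgs bundle with trivial parabolic Chern classes. Taking $\Delta=0$ gives the main result of \cite{ahl}.

\begin{cor}\label{cor:main}
If $L$ is an ample line bundle, then $\HH^i(X,\DR(E,\theta)\otimes L)=0$ for $i>d$.
\end{cor}

\begin{cor}\label{cor:nef}
Suppose that $M(-\Delta)$ is ample, where $\Delta=\sum\delta_jD_j$ has rational coefficients in $[0,1)$. Let $i\ge d+\rank M$.
\begin{enumerate}
\item If $M$ is nef, then $\HH^i(X,\DR(E^{>0},\theta)\otimes M)=0$.
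\item If the weights along each $D_j$ are at most $\delta_j$, for instance if the parabolic structure is trivial, then $\HH^i(X,\DR(E,\theta)\otimes M(-D))=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a small rational $\eta>0$ so that $\Delta'=\Delta+\eta D$ has coefficients in $(0,1)$ and $M(-\Delta')$ is ample. In case (1), $M(-\epsilon\Delta')$ is ample for $0<\epsilon\le1$, and $E^{\epsilon\Delta'}=E^{>0}$ for small rational $\epsilon$. In case (2), $E^{\Delta'}=E(-D)$. Now apply the theorem.
\end{proof}

In \cite[theorem 7.2]{ahl}, the vanishing in (2) is asserted for nef $M$ and $i>d+\rank M$, with no condition on the weights. The twist by $-D$ arises there, in the proof of theorem 6.6, as the invariant part of $\pi_*\E(-\tilde D)$. That invariant part is $E^{>0}$, which equals $E(-D)$ only when all the weights are zero. So (1) is the corrected statement. The following example shows that the correction is necessary.

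\begin{ex}\label{ex:counter}
Let $X=\PP^2$ and let $D$ be a smooth conic. Give $E=\OO(-1)$ the weight $\frac12$ along $D$, and take $\theta=0$. This is stable, being of rank one, and its parabolic Chern classes are zero. Take $M=\OO(1)$ and $\Delta=0$. Then
$$\HH^4(X,\DR(E,\theta)\otimes M(-D))=H^2(\PP^2,\omega_{\PP^2})\ne0,$$
although $4>d+\rank M=3$.
\end{ex}

\end{document}
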